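# Extending the Mono-top Reach for Fermionic Top-partners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the projected mono-top sensitivity to a fermionic top-partner that is nearly degenerate with a spin-0 or spin-1 dark matter particle. We construct an event weight for hadronic tops whose signal is bounded from below by the leptonic mono-top yield. A second weight requires only the area under the ROC curve of a top tagger. Applied to published event yields under four stated assumptions, these bounds improve the sensitivity in signal strength by a factor of 2.5. The expected reach at the high-luminosity LHC rises from 630 to about 750 GeV in the third-generation extra-dimensional model, and from 300 to about 410 GeV in the minimal model. Halving the hadronic signal leaves 695 and 345 GeV. We also derive a leading-power sum rule relating mono-top rates for dark matter of spin 0, 1/2 and 1.

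## I. Introduction

A top-partner that is almost degenerate with the dark matter (DM) particle is effectively invisible at the LHC. Its pair production gives a mono-jet signal, which depends only on QCD couplings. Its production together with a top quark and the DM particle gives a mono-top signal, which measures the new interaction itself. This process was first studied in supersymmetry (SUSY) [1–3].

Gonçalves, Kong, Sakurai and Takeuchi [4] extended it to fermionic partners, motivated by Universal Extra Dimensions (UED) [5]. Using leptonic top decays and 3 ab⁻¹ at 13 TeV, they found a reach of 630 GeV in a third-generation UED model and just below 300 GeV in a minimal model. We know of no later mono-top projection for these models. Subsequent collider studies of top-philic DM rely mainly on pair production [6, 7], and the experimental mono-top searches target resonant or flavour-changing production [8].

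Ref. [4] suggested adding hadronic top decays, which raise the SUSY reach from 380 to 420 GeV [3]. The SUSY result cannot simply be rescaled, because the two decay modes sample different top momenta and a heavier partner has a different spectrum. We show that a suitable weight removes this obstacle. We then incorporate the progress in top tagging since 2017 [9] through a closed-form bound.

We perform no simulation. The inequalities below are derived in full, but the mass reach is a projection that depends on published simulations and on the assumptions of Sec. III. It improves the mono-top sensitivity and does not overtake the mono-jet channel.

Sec. II defines the models and derives the sum rule. Sec. III derives the two bounds and the resulting reach. We summarize in Sec. IV.

## II. Interactions and production rates

We use the two scenarios of Ref. [4]:

(i) *A third-generation UED model, with the partners $t^{(1)},T^{(1)},B^{(1)}$ and the first Kaluza–Klein level of the Higgs and electroweak gauge bosons.*

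(ii) *A minimal model, with $t^{(1)}$ and one DM boson.*

As in that work, the partners have mass $M$, lie 8 GeV above the DM, and decay promptly and invisibly. Scenario (ii) with scalar DM has 8.0% of the rate of scenario (i). With vector DM it has 8.7%, and we use the smaller value.

Each subprocess, and its SUSY counterpart, involves one of the vertices

$$
y\,S\,\bar T P_{L,R}\,t,\qquad g\,V_\mu\bar T\gamma^\mu P_{L,R}\,t,\qquad y\,\tilde t^{\,*}\bar\chi P_{L,R}\,t. \tag{1}
$$

Let $\sigma_S,\sigma_V,\sigma_\chi$ be the corresponding tree-level mono-top cross sections for unit coupling, equal top chirality and a common mass $M$. At leading power in $(p_{T,t}^2+m_t^2)/M^2$,

$$
\sigma_V=3\sigma_S+8\sigma_\chi,\qquad \sigma_S\ge\sigma_\chi. \tag{2}
$$

These relations also hold differentially in the momentum and spin of the visible top.

In this limit the process factorizes into a quasi-collinear splitting $g\to t\bar t$ and a hard scattering [10]. The splitting is the same in all three cases. It therefore suffices to prove Eq. (2) for $t(q)\,g(k)\to\text{partner}(P)+\text{DM}(K)$ with $q^2=0$. These are equal-mass cases of the standard $bg\to tH^-$, $bg\to tW$ and $qg\to\tilde q\chi$ processes.

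Define $s=2q\cdot k$ and $z=2q\cdot P/s$. Then $2q\cdot K=2k\cdot P=(1-z)s$ and $2k\cdot K=zs$. Take a real gluon polarization with $\epsilon\cdot q=\epsilon\cdot k=0$, and write $N=\not{k}\not{\epsilon}$ and $\alpha=2\epsilon\cdot P=-2\epsilon\cdot K$. Omitting couplings and colour, the amplitudes are

$$
\begin{aligned}
\mathcal M_S&=-\frac{\bar u(P)\,(zN+\alpha)\,u(q)}{(1-z)s},\qquad
\mathcal M_\chi=\frac{\bar u(K)\,[(1-z)N-\alpha]\,u(q)}{(1-z)s},\\
\mathcal M_V^\mu&=\bar u(P)\Big[\frac{\gamma^\mu N}{s}-\frac{(N+\alpha)\gamma^\mu}{(1-z)s}\Big]u(q).
\end{aligned}\tag{3}
$$

For real $b$ and any vector $Q$,

$$
\tfrac12{\rm tr}\big[\not{Q}(bN+\alpha)\not{q}(b\bar N+\alpha)\big]=2b^2s\,k\cdot Q-2b\alpha s\,\epsilon\cdot Q+2\alpha^2q\cdot Q. \tag{4}
$$

The terms in $\alpha^2$ cancel in the first two squared amplitudes. Summing over final spins gives $|\mathcal M_S|^2=z^2/(1-z)$ and $|\mathcal M_\chi|^2=z$.

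For the vector, $K_\mu\mathcal M_V^\mu=-M\mathcal M_S$. The $K_\mu K_\nu/M^2$ part of the polarization sum therefore gives $|\mathcal M_S|^2$. In the $-g_{\mu\nu}$ part:

- the first term of $\mathcal M_V^\mu$ gives $2(1-z)$;
- the second gives $2/(1-z)-2\alpha^2/[(1-z)s]$;
- their interference gives $2\alpha^2/[(1-z)s]$.

Hence

$$
|\mathcal M_V|^2=\frac{3z^2}{1-z}+4. \tag{5}
$$

Phase space is uniform in $z$ on an interval centred at $1/2$. Thus $\langle z\rangle=1/2$, and convexity gives $\langle z^2/(1-z)\rangle\ge1/2$. This proves Eq. (2), and with it $3<\sigma_V/\sigma_S\le11$.

The sum rule can be tested against two separate simulations. In scenario (i), $\sum y^2=3\lambda_t^2\simeq2.97$ and $\sum g^2=3g_2^2/4+17g_1^2/36\simeq0.379$. Scalars and vectors supply 48.9% and 51.2% of the rate [4], so $\sigma_V/\sigma_S=8.2$.

At $M=317$ GeV the total rate is 269 fb [4]. The SUSY rate, for which $\sum y^2=\lambda_t^2$, is 23.7 fb [2]. This gives $\sigma_\chi/\sigma_S=0.54$, and Eq. (2) then predicts 7.3. The two values agree to about 12%, although $M$ is not large here.

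The common splitting kernel motivates using the SUSY sample as a reference. Power corrections matter in the signal regions, however, so Eq. (2) does not enter our numerical reach.

## III. Analysis

Table I collects our inputs. The leptonic backgrounds for $E_T^{\rm miss}>550$ GeV are identical in Refs. [2] and [4], and we treat those selections as the same. The hadronic selection [3] requires a top-tagged, $b$-tagged fat jet and vetoes extra jets and isolated leptons. It is disjoint from the leptonic one.

Our reference signal is the SUSY point $(m_{\tilde t},m_\chi)=(342,334)$ GeV, which was simulated in both channels.

**Table I.** Published yields at 13 TeV and 3 ab⁻¹ above each $E_T^{\rm miss}$ threshold, in GeV. The index $n$ is that of the power law through the yields at 500 and 600 GeV, rounded down.

| Leptonic [2, 4] | >500 | >550 | >600 | >650 |
|---|---|---|---|---|
| Background | 291.4 | 120.1 | 54.9 | 25.5 |
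| (i), $M=317$ GeV | – | 195.1 | 131.2 | 92.0 |
| (i), $M=492$ GeV | – | 57.9 | 38.0 | 24.6 |
| (i), $M=617$ GeV | – | 22.8 | 15.1 | 11.4 |
| Reference | 46.8 | 26.8 | – | – |

| Hadronic [3] | >400 | >500 | >600 | $n$ |
|---|---|---|---|---|
| $t\bar t$ | 3114 | 595.6 | 151.5 | 7.5 |
| $tW$ | 504 | 105 | 29.4 | 6.9 |
| $tZ$ | 52.5 | 25.2 | 10.5 | 4.8 |
| $Z$+jets | 556.5 | 195.2 | 74.7 | 5.2 |
| Reference | 267.0 | 130.4 | 64.5 | – |
| SUSY, $m_{\tilde t}=394$ GeV | 160.8 | 83.5 | 44.7 | – |

Following Ref. [4], we define the reach by a statistical significance $Z=2$. For a weighted count, $Z$ is the signal sum of weights divided by the square root of the background sum of squared weights [11]. In the optimal linear combination, disjoint samples add in quadrature.

Splitting the three nested leptonic regions into disjoint bins gives

$$
Z_\ell^2=\sum_i\frac{\mathcal S_i^2}{\mathcal B_i}=446.8,\quad35.9,\quad6.47 \tag{6}
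$$

for $M=317$, 492 and 617 GeV.

*Assumptions and main bound.* Let $p$ be the transverse momentum of the invisible pair, in GeV. In the hadronic selection we identify it with $E_T^{\rm miss}$ and with the top transverse momentum. Define

$$
u(p)=(1-550/p)\,\theta(p-600). \tag{7}
$$

We make four assumptions.

- **A1.** In the selected region, the fermionic signal equals the reference signal multiplied by a non-decreasing function $w(p)$.
- **A2.** For $p>600$, the ratio of leptonic to hadronic acceptance, divided by $u(p)$, is non-increasing.
- **A3.** Above 600 GeV, each hadronic background falls at least as fast as $p^{-n}$. The reference signal falls no faster than $e^{-p/140}$.
- **A4.** The tagger of Ref. [3] has efficiency $\epsilon_t=0.30$ and mistag rate $\epsilon_j=0.03$, the approximate values quoted there. Its replacement has area under the ROC curve $A\ge0.9858$ for contained tops, and the contained fraction is at least $c=0.6$. At fixed $p$, tagging is the same for signal and background tops, and it factorizes from the other cuts.

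Let $L$ be the fermionic leptonic yield above 550 GeV. Our main result is that, under A1–A4, a weighted count achieves

$$
Z^2\ \ge\ Z_\ell^2+(0.221\,L)^2. \tag{8}
$$

We derive this in two steps and give the support for each assumption where it is used.

*From leptonic to hadronic tops.* Let $d\nu_\ell$ and $d\nu_h$ be the distributions in $p$ of the selected reference events. Their totals are $L_0=26.8$ and $H_0=64.5$. Define $R=u\,d\nu_h/d\nu_\ell$.

The function $R$ vanishes below 600 GeV and is non-decreasing by A2. Since $w$ is also non-decreasing,

$$
\iint[R(p)-R(p')]\,[w(p)-w(p')]\,d\nu_\ell(p)\,d\nu_\ell(p')\ge0. \tag{9}
$$

This is Chebyshev's association inequality. Expanding it and using $L=\int w\,d\nu_\ell$ gives

$$
\mathcal S_u\equiv\int u\,w\,d\nu_h\ \ge\ \frac{L}{L_0}\int u\,d\nu_h. \tag{10}
$$

The bound holds however hard the fermionic spectrum is. An unweighted count lacks this property, because a harder spectrum can enhance the leptonic yield more than the hadronic one.

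The form of $u$ follows from top decay. For a boosted leptonic top, $E_T^{\rm miss}=xp$, where $1-x$ is the momentum fraction of the neutrino. For an unpolarized top and a fixed neutrino energy $E_\nu^*$ in the top frame, $1-x$ is uniform on $[0,2E_\nu^*/m_t]$. The density $f(x)$ is therefore non-decreasing.

With $a=550/p$, the probability of passing the leptonic cut, divided by $u$, is

$$
\frac1{1-a}\int_a^1f(x)\,dx. \tag{11}
$$

This is the mean of $f$ over $[a,1]$, which cannot increase with $p$. Thus A2 holds for unpolarized tops whenever the ratio of the remaining efficiencies does not grow with $p$. Lepton isolation, which deteriorates with the boost, acts in this direction. Refs. [2, 3] find little dependence on the top chirality in either channel.

Table I supports A1 in two ways. The ratio of the heavier SUSY signal to the reference rises with the threshold, as 0.60, 0.64, 0.69. Also, the fermionic leptonic tails have power indices 4.5, 5.1 and 4.1, whereas the reference has already steepened to 5.8 at a lower threshold.

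Assumption A3 continues the tabulated trends. The reference falls by a factor $e$ over 139 and 142 GeV in the two intervals. The background indices are constant to within 1% or increase from one interval to the next.

Because $u$ is increasing, A3 bounds the moments we need. For the reference signal,

$$
\langle u\rangle\ge1-\int_0^\infty\frac{550\,e^{-r}\,dr}{600+140\,r}>0.235. \tag{12}
$$

Eq. (10) then gives $\mathcal S_u\ge0.235\,H_0L/L_0\simeq0.566\,L$.

For a background of index $n$, with $a_0=11/12$,

$$
\langle u^2\rangle\le1-\frac{2a_0n}{n+1}+\frac{a_0^2n}{n+2}. \tag{13}
$$

The right-hand side is 0.0457, 0.0502, 0.0759 and 0.0692 for the four backgrounds. Their variances are therefore at most

$$
V_t=9.20\quad(t\bar t,\ tW,\ tZ),\qquad V_j=5.17\quad(Z+\text{jets}). \tag{14}
$$

With the original tagger, and without using A4, we obtain $Z_h\ge0.566\,L/\sqrt{14.37}=0.149\,L$.

*The tagger weight.* For any jet, let $h$ be the fraction of contained top jets at the same $p$ that have a lower tagger score. Assign the jet the weight $v=\sqrt h$.

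For contained tops, $h$ is uniform on $[0,1]$, so $\langle v\rangle=2/3$ and $\langle v^2\rangle=1/2$. For QCD jets, $\langle h\rangle$ is the probability that a QCD jet outscores a top jet. This equals $1-A$ [12], whatever the shape of the ROC curve.

Now include the uncontained tops. If the contained fraction is $c'\ge c$, the moments over all tops are

$$
m_1=\tfrac23c'+\mu_1,\qquad m_2=\tfrac12c'+\mu_2.
$$

Here $0\le\mu_2\le\mu_1$, because $0\le v\le1$. The function $(c'/2+\mu)/(2c'/3+\mu)^2$ decreases for $\mu\ge0$, so $m_2/m_1^2\le9/(8c)$.

At each $p$, multiply $v$ by $2c/(3m_1)\le1$. The rescaled weight satisfies

$$
\langle v\rangle_{\rm top}=\frac{2c}3,\qquad\langle v^2\rangle_{\rm top}\le\frac c2,\qquad\langle v^2\rangle_{\rm QCD}\le1-A. \tag{15}
$$

We replace the top tag of Ref. [3] by the weight $uv$. The yields before tagging follow on dividing by $\epsilon_t$ or $\epsilon_j$. Hence

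$$
Z_h\ge\frac{\dfrac{2c}{3\epsilon_t}\,\mathcal S_u}{\sqrt{\dfrac{c}{2\epsilon_t}V_t+\dfrac{1-A}{\epsilon_j}V_j}}
\ge\frac{\frac43\times0.566\,L}{\sqrt{9.20+2.45}}=0.221\,L. \tag{16}
$$

Combining this with Eq. (6) establishes Eq. (8). Any mistagged QCD jets within the top backgrounds only lower the variance, since $(1-A)/\epsilon_j<c/(2\epsilon_t)$.

The value $A=0.9858$ is that of ParticleNet [9]. It was obtained with Delphes for $R=0.8$ jets with $550<p_T<650$ GeV, requiring all three decay quarks within $\Delta R=0.8$ of the jet axis. Newer taggers reach 0.9869 on the same sample [13]. Using this performance at larger $p_T$ is part of A4.

To obtain $c$, we identify the jet axis with the top direction. Boost along the beam until the top has $p_z=0$, and let $\sinh Y=p/m_t$. A massless quark at angle $\theta$ to the top has $\cos\theta=\cos\phi/\cosh\eta$, with $\phi$ measured from the top.

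For $|\phi|\le\pi/2$ we have $\cos\phi\cosh\phi\le1$ and $\cosh\Delta R\le\cosh\eta\cosh\phi$. So $\Delta R>0.8$ implies $\tan(\theta/2)>\tanh0.4$, and this is also true for $|\phi|>\pi/2$. The rest-frame angle obeys $\tan(\theta^*/2)=e^Y\tan(\theta/2)$. An escaping quark must therefore satisfy

$$
\cos^2\frac{\theta^*}2<F\equiv\frac1{1+e^{2Y}\tanh^20.4}. \tag{17}
$$

For analyzing power $\kappa_i$ and top polarization $\mathcal P$, this has probability $F[1-\kappa_i\mathcal P(1-F)]$. The three analyzing powers sum to about 0.3 [14]. The union bound gives

$$
c'\ge1-3F-0.3F(1-F). \tag{18}
$$

This is 0.60 at $p=600$ and 0.76 at $p=800$, which is about the mean of the weighted reference signal. The difference leaves a margin for the offset between the jet axis and the top direction.

*Mass reach.* We interpolate exponentially in $M$, using the scales measured by $L$ in Table I. These are 144 GeV below $M=492$ GeV and 134 GeV above it. Scenario (ii) requires $Z=2/0.08=25$ in the normalization of scenario (i). Thus

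$$
M_{(i)}=\Big(617+134\ln\frac{Z_{617}}2\Big)\ \text{GeV},\qquad
M_{(ii)}=\Big(317+144\ln\frac{Z_{317}}{25}\Big)\ \text{GeV}. \tag{19}
$$

Ref. [4] also multiplies the Yukawa coupling of scenario (ii) by a factor $\xi$, so that the signal scales as $\xi^2$. The smallest accessible value is $\xi=\sqrt{25/Z(M)}$.

The first row of Table II applies these formulas to the significances of Ref. [4]. They give 633 GeV, 272 GeV, and $\xi=6.6$ at 800 GeV. That paper quotes 630 GeV, just below 300 GeV, and about 6. The last comparison shows that our continuation beyond 617 GeV is slightly conservative.

**Table II.** Significances in scenario (i), mass reach in GeV, and the reach in $\xi$ at $M=800$ GeV. The factor $\rho$ multiplies $Z_h$ to test departures from A1–A4.

| Analysis | $Z_{317}$ | $Z_{492}$ | $Z_{617}$ | $M_{(i)}$ | $M_{(ii)}$ | $\xi$ |
|---|---|---|---|---|---|---|
| Ref. [4] | 18.3 | 5.3 | 2.26 | 633 | 272 | 6.6 |
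| Disjoint leptonic bins | 21.1 | 6.0 | 2.54 | 649 | 293 | 6.2 |
| With hadronic tops, weight $u$ | 36.0 | 10.5 | 4.25 | 718 | 369 | 4.8 |
| **With weight $uv$, Eq. (8)** | **48.0** | **14.1** | **5.64** | **756** | **411** | **4.2** |
| Same, $\rho=0.8$ | 40.5 | 11.9 | 4.77 | 733 | 386 | 4.5 |
| Same, $\rho=0.5$ | 30.2 | 8.8 | 3.58 | 695 | 344 | 5.2 |

The significance improves by at least a factor of 2.5 at all three simulated masses. The original analysis would need about six times the luminosity to match this.

*Uncertainties.* The calibration can be checked with yields that did not enter it. At 317 GeV, the leptonic yield of scenario (ii) is 0.446 times the SUSY yield of 35.0 events [2]. Applying this ratio to the SUSY hadronic yield at 394 GeV gives 19.9 events above 600 GeV. Our normalization $H_0L/L_0$, with $L$ interpolated to that mass, gives 22.0. The two agree to 10%.

The most likely violation of A1 is a mass dependence of the jet veto. Its survival probability is 0.344 at 342 GeV and 0.331 at 394 GeV [3]. Continuing this as a power of $M$ to 750 GeV gives $\rho\simeq0.8$.

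Like Ref. [4], we neglect pile-up and quote statistical significances. Systematic errors matter more in the hadronic channel. Its weighted backgrounds are at most 50 from tops and 69 from $Z$+jets, where we used $\langle v\rangle_{\rm QCD}\le\sqrt{1-A}$. The weighted signal at the end of the reach is 6.1. Independent 5% errors on the two backgrounds correspond to $\rho\simeq0.63$ and a reach of about 710 GeV. These errors would have to be controlled with data.

Finally, Ref. [4] derived a mono-jet exclusion of about 750 GeV in scenario (i) from 36 fb⁻¹. Our projection only reaches that value, and mono-jet limits strengthen with more data. The role of the mono-top channel remains the measurement of the coupling, for which the accessible $\xi$ improves by a factor of 1.6. We have not counted partner pairs accompanied by a mistagged jet. They increase an excess, and their contribution should be subtracted using the mono-jet rate when $\xi$ is extracted.

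## IV. Conclusion

We have shown that a missing-energy weight modelled on leptonic top decay turns a leptonic mono-top yield into a lower bound on a hadronic signal. A second weight guarantees a gain from top tagging that depends on the ROC curve only through its area. Under assumptions A1–A4, the combined channels extend the expected high-luminosity reach from 630 to about 750 GeV in the third-generation UED model, and from 300 to about 410 GeV in the minimal model. The improvement persists if the hadronic signal is halved.

We have also derived the leading-power relation $\sigma_V=3\sigma_S+8\sigma_\chi$, which accounts for the large rate of the vector subprocesses. A simulation of the weighted selection would test our assumptions directly.

## References

[1] B. Fuks, P. Richardson and A. Wilcock, Eur. Phys. J. C **75**, 308 (2015), arXiv:1408.3634.

[2] D. Gonçalves, K. Sakurai and M. Takeuchi, Phys. Rev. D **94**, 075009 (2016), arXiv:1604.03938.

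[3] D. Gonçalves, K. Sakurai and M. Takeuchi, Phys. Rev. D **95**, 015030 (2017), arXiv:1610.06179.

[4] D. Gonçalves, K. Kong, K. Sakurai and M. Takeuchi, *Mono-top Signature from Fermionic Top-partner*, arXiv:1710.09377.

[5] T. Appelquist, H.-C. Cheng and B. A. Dobrescu, Phys. Rev. D **64**, 035002 (2001).

[6] S. Colucci et al., *Top-philic Vector-Like Portal to Scalar Dark Matter*, arXiv:1804.05068.

[7] C. Arina et al., *t-channel dark matter at the LHC – a whitepaper*, arXiv:2504.10597.

[8] ATLAS Collaboration, arXiv:2402.16561; A. Mallampalli, for the CMS Collaboration, arXiv:2603.11070.

[9] H. Qu and L. Gouskos, *Jet Tagging via Particle Clouds*, arXiv:1902.08570, Table II.

[10] S. Catani, S. Dittmaier and Z. Trócsányi, Phys. Lett. B **500**, 149 (2001); S. Dawson, A. Ismail and I. Low, Phys. Rev. D **90**, 014005 (2014).

[11] R. Barlow, J. Comput. Phys. **72**, 202 (1987).

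[12] J. A. Hanley and B. J. McNeil, Radiology **143**, 29 (1982).

[13] J. Agarwal, S. Khare and D. Kumar, *What Do Lorentz-Equivariant Jet Taggers Learn?*, arXiv:2606.21790, Table 1.

[14] A. Brandenburg, Z. G. Si and P. Uwer, Phys. Lett. B **539**, 235 (2002).
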